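\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The Query Complexity of the Congruency-Constrained\\ Optimum Matroid Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each element of an $n$-element matroid has a real weight and an integer label, and we seek a minimum weight base whose label sum is congruent to $g \pmod m$. We give a deterministic algorithm that makes $\tilde O(n+2^m)$ independence queries. This is optimal up to logarithmic factors, even for randomized algorithms. The result holds for every modulus, and for every abelian group of order $m$. The best previous algorithm runs up to $2^{4m}$ matroid intersections on the entire matroid. A main step is a polynomial kernel: $O(mn\log n)$ queries reduce any weighted instance to one with at most $2m^3$ elements. The kernel also gives a second algorithm with total running time $\tilde O(n+2^{3.5m})$.
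\end{abstract}

\section{Introduction}

The greedy algorithm finds a minimum weight base of an $n$-element matroid with $n$ independence queries. This paper determines how many more are needed when the base must also satisfy a congruence.

Let $G$ be an abelian group of order $m\ge 2$, and let $\ell:E\to G$ label the ground set of a matroid $M$. A \emph{$g$-base} is a base whose labels add up to $g$. Congruences are the case $G=\Z_m$. Liu and Xu \cite{LX} studied the following two problems.

\begin{problem}[Group-Constrained Matroid Base (GCMB)]
On input $M$, $\ell$ and $g\in G$, return a $g$-base or report that there is none.
\end{problem}

\begin{problem}[Group-Constrained Optimum Matroid Base (GCOMB)]
On input $M$, $\ell$, $g\in G$ and weights $w:E\to\R$, return a $g$-base of least weight or report that there is none.
\end{problem}

Their main theorem solves GCMB on a matroid of rank $r$ in $\tilde O(2^{4m}nr^{5/6})$ time, provided that $m$ is a product of two primes or $G$ is cyclic of prime power order. For these groups they prove that, if a $g$-base exists, then every base is within $m-1$ exchanges of one. This leaves at most $2^{4m}$ possibilities for the numbers of elements taken from the label classes, and each is tested by matroid intersection.

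Eisenbrand, Rohwedder and W\k{e}grzycki \cite{ERW} showed that GCMB is fixed-parameter tractable for all groups, using a weaker proximity bound. Proximity under a set of forbidden labels was investigated in \cite{HIMOS,GMOSY}. Recently, Liu, Oki and Xu \cite{LOX} proved the bound $m-1$ for all abelian groups and all weights, which settles both conjectures of \cite{LX}. The enumeration of \cite{LX} therefore solves GCOMB for every $G$, with at most $2^{4m}$ weighted matroid intersections on $M$. To our knowledge this is the best published bound. On the other side, the paving matroids of Doron-Arad, Kulik and Shachnai \cite{DKS} exclude algorithms polynomial in $n$ and $m$; see \cite{HIMOS} for further hardness results.

The proximity bound $m-1$ is tight for cyclic groups \cite{LX}, so improving it is not a route to a better algorithm for congruences. Two questions remain. What is the right exponential dependence on $m$? And must it multiply the dependence on $n$?

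\paragraph{Our Contribution.}
We answer both questions for the number of independence queries, with arbitrary real weights.

\begin{theorem}\label{thm:main}
Let $G$ be any abelian group of order $m\ge2$.
\begin{enumerate}
\item[(i)] GCOMB has a deterministic algorithm that makes
\[
O(mn\log n)+2^m m^{O(1)}=\tilde O(n+2^m)
\]
independence queries and runs in $\tilde O(n)+2^{O(m)}$ time.
\item[(ii)] For $n\ge\max\{m,3\}$, every randomized algorithm that solves GCMB with probability at least $2/3$ makes $\Omega(n+2^m/m^{3/2})$ independence queries in the worst case.
\item[(iii)] GCOMB has a deterministic algorithm with running time $\tilde O(n+2^{3.5m})$.
\end{enumerate}
\end{theorem}

Both upper bounds start from the following kernel. Proximity gives each target $g$ its own small set of exchanges, which takes exponentially many queries to find. We show that one small set containing such exchanges for all targets can be found in polynomial time.

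\begin{theorem}\label{thm:kernel}
With $O(mn\log n)$ queries and in $O(mn\log n+m^2)$ time, one can find a minimum weight base $A$ and a set $Z\subseteq E$ of at most $2m^3$ elements with the following property. For every $g$ such that a $g$-base exists, some minimum weight $g$-base $Y$ satisfies $A\triangle Y\subseteq Z$.
\end{theorem}

On the kernel we replace enumeration by the centerpoint method for convex integer minimization, as developed by Basu and Oertel \cite{BO}. The dual solution of one matroid intersection excludes a whole halfspace of candidates, and Doignon's theorem \cite{Doignon} is the source of the base $2$. The exponential part of the lower bound adapts the construction of \cite{DKS} to groups.

The optimality in Theorem~\ref{thm:main} concerns queries. The algorithm in (i) spends much more than $2^m$ steps choosing its queries, and we do not know whether GCOMB can be solved in total time $\tilde O(n+2^m)$.

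\paragraph{Overview.}
Section~\ref{sec:prelim} collects the known results we use. Section~\ref{sec:potentials} extracts a potential on the labels from weighted matroid intersection. Section~\ref{sec:kernel} bounds these potentials and derives the kernel. Section~\ref{sec:alg} gives the two algorithms, and Section~\ref{sec:lower} proves the lower bound.

\paragraph{Notation.}
For $h\in G$ and $X\subseteq G$, let $E(h)=\ell^{-1}(h)$ and $E(X)=\ell^{-1}(X)$. Labels and weights are extended to sets by summation. The rank function is $r(\cdot)$, and $r=r(E)$. The distance between bases is $d(A,B)=|A\setminus B|$. The \emph{signature} of a base $B$ is the vector $a(B)\in\Z^G$ with $a(B)_h=|B\cap E(h)|$. \emph{Optimum} always means of minimum weight. We write $\tilde O(T)$ for $T(\log T)^{O(1)}$, and all hidden constants are independent of $G$.

\section{Preliminaries}\label{sec:prelim}

As in \cite{LX}, an independence query or a group operation costs one unit of time. So does an arithmetic operation or comparison on weights. We write $M|U$ for restriction and $M/U$ for contraction. We only contract independent sets, so a query to a minor is a single query to $M$.

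Given a linear order on $E$, the \emph{greedy base} $\gr(M)$ consists of the elements that are not spanned by their predecessors. It is computed with $n$ queries. Deletion removes predecessors, and contraction makes it easier to be spanned. Hence, with the induced orders,
\begin{equation}\label{eq:mono}
\gr(M)\cap U\subseteq \gr(M|U)
\qquad\text{and}\qquad
\gr(M/U)\subseteq\gr(M).
\end{equation}
We use three standard facts about a base $Y$ that is optimum for weights $v$.
\begin{enumerate}
\item[(G1)] An element $e$ spanned by $\{f: v(f)<v(e)\}$ is not in $Y$.
\item[(G2)] Every $e\notin Y$ is spanned by $\{f\in Y: v(f)\le v(e)\}$.
\item[(G3)] If $E$ is sorted by $v$ with ties broken in favor of $Y$, then $\gr(M)=Y$.
\end{enumerate}

The first result we quote is \cite[Theorem 1]{LOX} with forbidden set $G\setminus\{g\}$.

\begin{theorem}[Liu--Oki--Xu \cite{LOX}]\label{thm:LOX}
Let $A$ be an optimum base. If a $g$-base exists, then some optimum $g$-base $Y$ has $d(A,Y)\le m-1$.
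\end{theorem}

\begin{theorem}[Edmonds \cite{Edmonds}, Frank \cite{Frank}]\label{thm:Frank}
Let $M_1,M_2$ be matroids of rank $r$ on $E$, with rank functions $r_1,r_2$, and let $w:E\to\R$. In time polynomial in $|E|$, only adding, subtracting and comparing weights, one can find either
\begin{itemize}
\item a set $U$ with $r_1(U)+r_2(E\setminus U)<r$, or
\item a common base $Y$ and a splitting $w=w_1+w_2$ such that $Y$ is a $w_t$-optimum base of $M_t$ for $t=1,2$.
\end{itemize}
\end{theorem}

\begin{theorem}[Doignon \cite{Doignon}]\label{thm:Doignon}
Consider finitely many convex sets in $\R^d$. If every $2^d$ or fewer of them share a point of $\Z^d$, then all of them do.
\end{theorem}

We assume that $w$ is \emph{generic}: the differences $w(e)-w(f)$, over ordered pairs of distinct elements, are all different. In particular the weights are distinct. This loses no generality. Number the elements $e_1,\dots,e_n$ and add $\varepsilon t+\varepsilon^2t^2$ to $w(e_t)$. For $s\ne t$, the pair $(s-t,s^2-t^2)$ determines $(s,t)$. So for small $\varepsilon>0$ the new weights are generic, and their optimum bases and optimum $g$-bases are also optimum for the old weights. Our algorithms only compare integer combinations of weights, so $\varepsilon$ can be kept symbolic by comparing triples lexicographically.

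\section{Signatures and potentials}\label{sec:potentials}

A \emph{potential} is a vector $p\in\R^G$. It defines weights $w_p(e)=w(e)+p_{\ell(e)}$, so that
\[
w_p(B)=w(B)+p\cdot a(B).
\]
Liu and Xu test a signature by intersecting $M$ with a partition matroid. We do the same, but keep the dual solution.

\begin{lemma}\label{lem:eval}
Let $x\in\Z^G$ have coordinate sum $r$. In time polynomial in $n$ and $m$, one can find either
\begin{enumerate}
\item[(a)] a potential $p$ and a $w_p$-optimum base $Y$ with $a(Y)=x$, or
\item[(b)] a potential $p$ such that $p\cdot a(B)>p\cdot x$ for every base $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_h<0$ or $x_h>|E(h)|$ for some $h$, then the unit vector of $h$ or its negative satisfies (b). Otherwise the partition matroid $M_2$ with classes $E(h)$ and capacities $x_h$ has rank $r$. Apply Theorem~\ref{thm:Frank} to $M_1=M$ and $M_2$.

Suppose it returns a set $U$, and let $X=\{h: |E(h)\setminus U|<x_h\}$. Then $r_2(E\setminus U)=|E(X)\setminus U|+\sum_{h\notin X}x_h$. Every base $B$ of $M$ therefore satisfies
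\[
|B\cap E(X)|\le r(U)+|E(X)\setminus U|<r-\sum_{h\notin X}x_h=\sum_{h\in X}x_h .
\]
So (b) holds with $p$ equal to $-1$ on $X$ and to $0$ elsewhere.

Suppose it returns $Y$ and $w_1,w_2$. Then $a(Y)=x$. As $Y$ is $w_2$-optimum in $M_2$, it takes $w_2$-lightest elements from each class. We can thus choose $p_h$ so that $w_2+p_h$ is nonpositive on $E(h)\cap Y$ and nonnegative on $E(h)\setminus Y$. Now $Y$ minimizes the weight $e\mapsto w_2(e)+p_{\ell(e)}$ over all subsets of $E$, and it minimizes $w_1$ over the bases of $M$. Adding the two shows that $Y$ is $w_p$-optimum.
\end{proof}

We call one application of Lemma~\ref{lem:eval} an \emph{evaluation} of $x$. If some base has signature $x$, then the outcome is (a), and $Y$ has least weight among the bases with that signature.

\begin{lemma}\label{lem:potential}
Every optimum $g$-base $B$ is $w_p$-optimum for some potential $p$.
\end{lemma}

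\begin{proof}
Evaluating $a(B)$ gives a $w_p$-optimum base $Y$ with $a(Y)=a(B)$. This $Y$ is a $g$-base, so $w(B)\le w(Y)$, and hence $w_p(B)\le w_p(Y)$.
\end{proof}

\section{A polynomial kernel}\label{sec:kernel}

Let $A$ be the optimum base for $w$, and fix an integer $k\ge0$. Call a base $Y$ \emph{relevant} if $d(A,Y)\le k$ and $Y$ is $w_p$-optimum for some $p$. We will find a small set outside which all relevant bases agree with $A$. The group operation is not needed for this.

The plan is to bound each difference $p_i-p_j$ by looking at the labels $i$ and $j$ alone. We then run the greedy algorithm with the most extreme potentials that these bounds allow. Write $A_i=A\cap E(i)$ and $N_j=E(j)\setminus A$.

\subsection{Two labels}

For distinct $i,j\in G$, let
\[
M_{ij}=\bigl(M/(A\setminus A_i)\bigr)\,|\,(A_i\cup N_j).
\]
The set $A_i$ is a base of $M_{ij}$. Start with $D=A_i$ and scan the elements $z\in N_j$ by increasing weight. If the circuit of $M_{ij}$ in $D+z$ avoids $A_i$, do nothing. Otherwise let $b$ be the heaviest element of $A_i$ in this circuit, replace $D$ by $D-b+z$, and record the \emph{pair} $(b,z)$. Its \emph{cost} is $w(z)-w(b)$. No element occurs in two pairs.

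To process $z$, use binary search for the shortest initial segment $I$ of $A_i$, in weight order, such that $(D\setminus A_i)\cup(D\cap I)\cup\{z\}$ is dependent in $M_{ij}$. If $I$ is empty there is no pair, and otherwise $b$ is the last element of $I$. The scan thus makes $O(|N_j|\log n)$ queries.

The next lemma is a form of the swap sequence for two-colored matroids, which goes back to Gabow and Tarjan \cite{GT} and Gusfield \cite{Gusfield}. We include a proof.

\begin{lemma}\label{lem:pairs}
Let $\prec$ be a linear order on $A_i\cup N_j$ that agrees with $w$ on $A_i$ and on $N_j$. Then $\gr(M_{ij})$ is obtained from $A_i$ by replacing $b$ with $z$ for exactly those pairs $(b,z)$ that have $z\prec b$.
\end{lemma}

\begin{proof}
Let $I\subseteq A_i$ and $J\subseteq N_j$ be initial segments, and let $D_J$ be the base $D$ after scanning $J$. We show by induction on $|J|$ that $S_J=D_J\cap(I\cup J)$ spans $I\cup J$. This is clear for $J=\emptyset$. Let $z$ be the next element, and let $C$ be the circuit in $D_J+z$.
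\begin{itemize}
\item If $C$ avoids $A_i$, then $S_{J+z}=S_J$ contains $C-z$ and so spans $z$.
\item If $z$ is paired with $b\notin I$, then $S_{J+z}=S_J+z$.
\item If $z$ is paired with $b\in I$, then $C\cap A_i\subseteq I$ by the choice of $b$. Hence $C\subseteq S_J+z$, and $S_{J+z}=S_J-b+z$ spans $S_J+z$.
\end{itemize}
This completes the induction. As $S_J$ is independent, the rank of $I\cup J$ in $M_{ij}$ is
\[
|S_J|=|I|+\bigl|\{\text{pairs }(b,z): b\notin I,\ z\in J\}\bigr|.
\]
Every initial segment of $\prec$ has the form $I\cup J$. By the formula, $z\in N_j$ raises the rank of its predecessors if and only if it is paired with a later element. Likewise, $b\in A_i$ raises the rank unless it is paired with an earlier element.
\end{proof}

Let $c_{ij}$ be the $(k+1)$-st smallest cost of a pair, or $\infty$ if there are at most $k$ pairs. Since $w$ is generic,
\begin{equation}\label{eq:few}
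\text{at most $k+1$ pairs of $M_{ij}$ have cost at most $c_{ij}$.}
\end{equation}
Although $c_{ij}$ is defined from two labels only, it restricts the potential of every relevant base of $M$.

\begin{lemma}\label{lem:bound}
If $Y$ is $w_p$-optimum and $d(A,Y)\le k$, then $p_i-p_j\le c_{ij}$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Sort $E$ by $w_p$, breaking ties in favor of $Y$, so that $\gr(M)=Y$ by (G3). Let $M'=M|(A\cup N_j)$. By \eqref{eq:mono}, $\gr(M')$ contains $Y\cap A$. It has $r$ elements, so at most $k$ of them lie in $N_j$. Since $M_{ij}=M'/(A\setminus A_i)$, \eqref{eq:mono} also gives $\gr(M_{ij})\subseteq\gr(M')$. Thus $|\gr(M_{ij})\cap N_j|\le k$.

If $p_i-p_j>c_{ij}$, then the $k+1$ cheapest pairs $(b,z)$ all have $w_p(z)<w_p(b)$. The order agrees with $w$ on each label class, so Lemma~\ref{lem:pairs} gives $|\gr(M_{ij})\cap N_j|\ge k+1$, a contradiction.
\end{proof}

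\subsection{General labelings}

\begin{proposition}\label{prop:relevant}
With $O(mn\log n)$ queries and in $O(mn\log n+m^2)$ time, one can find a set $Z$ of at most $2m(m-1)(k+1)$ elements such that $A\triangle Y\subseteq Z$ for every relevant base $Y$.
\end{proposition}

\begin{proof}
Compute $A$ and all $c_{ij}$. We then compute $2m$ greedy bases. Each order sorts by a key in $\R\cup\{\pm\infty\}$. Ties are broken first in favor of elements outside $A$, and then by $w$.
\begin{itemize}
\item For $j\in G$, let $P_j=\gr\bigl(M|(A\cup N_j)\bigr)$. Here an element $e$ of label $j$ has key $w(e)$, and $e\in A_i$ with $i\ne j$ has key $w(e)+c_{ij}$.
\item For $i\in G$, let $Q_i=\gr\bigl(M/(A\setminus A_i)\bigr)$. Here an element $e$ of label $i$ has key $w(e)$, and $e\in N_j$ with $j\ne i$ has key $w(e)-c_{ij}$.
\end{itemize}
Return
\[
Z=\bigcup_{j\in G}(P_j\cap N_j)\ \cup\ \bigcup_{i\in G}(A_i\setminus Q_i).
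\]
Each $A_i$ and each $N_j$ takes part in $m-1$ scans, and each greedy base needs one sort and at most $n$ queries. This gives the stated complexity.

\emph{Correctness.} Let $Y$ be relevant, with potential $p$.

Let $z\in N_j\setminus P_j$, so $z$ is spanned by its predecessors. A predecessor of label $j$ has smaller $w_p$-weight than $z$. A predecessor $e\in A_i$ with $i\ne j$ has $w(e)+c_{ij}<w(z)$, and Lemma~\ref{lem:bound} gives
\[
w_p(e)\le w(e)+c_{ij}+p_j<w_p(z).
\]
Hence $z\notin Y$ by (G1). This shows $Y\setminus A\subseteq Z$.

Let $b\in A_i\cap Q_i$, and let $S$ consist of $A\setminus A_i$ and the predecessors of $b$. Then $S$ does not span $b$ in $M$. We claim that $S$ contains every $e\ne b$ with $w_p(e)\le w_p(b)$. This is clear if $e$ has label $i$ or lies in $A\setminus A_i$. Otherwise $e\in N_j$ with $j\ne i$, and Lemma~\ref{lem:bound} gives
\[
w(e)-c_{ij}\le w(e)+p_j-p_i\le w(b),
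\]
so $e$ precedes $b$. The claim and (G2) imply $b\in Y$. This shows $A\setminus Y\subseteq Z$.

\emph{Size.} Let $i\ne j$. In the order for $P_j$, and also in the order for $Q_i$, an element $z\in N_j$ precedes $b\in A_i$ exactly when $w(z)-w(b)\le c_{ij}$. Both orders agree with $w$ on $A_i$ and on $N_j$. So they induce the same greedy base $D_{ij}$ of $M_{ij}$, and by Lemma~\ref{lem:pairs} and \eqref{eq:few},
\[
|A_i\setminus D_{ij}|=|D_{ij}\cap N_j|\le k+1.
\]
The matroid $M_{ij}$ is a contraction of $M|(A\cup N_j)$ and a restriction of $M/(A\setminus A_i)$. By \eqref{eq:mono}, $D_{ij}\subseteq P_j$ and $Q_i\cap N_j\subseteq D_{ij}$. Therefore
\[
|A_i\setminus P_j|\le k+1\qquad\text{and}\qquad |Q_i\cap N_j|\le k+1\qquad(i\ne j).
\]

For $i=j$ both sets are empty, as we now check using (G2) for $A$ and $w$. If $b\in A_j$, then its predecessors in the order for $P_j$ lie in $A-b$ or are lighter than $b$. They are all spanned by $A-b$, so $b\in P_j$. If $z\in N_i$, then $z$ is spanned by lighter elements of $A$. Each of these is contracted or precedes $z$ in the order for $Q_i$, so $z\notin Q_i$.

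Finally, $|P_j|=|A|$ and $|Q_i|=|A_i|$, so
\[
|P_j\cap N_j|=\sum_{i}|A_i\setminus P_j|
\qquad\text{and}\qquad
|A_i\setminus Q_i|=\sum_{j}|Q_i\cap N_j|.
\]
Each of these $2m$ numbers is at most $(m-1)(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Proposition~\ref{prop:relevant} with $k=m-1$. By Theorem~\ref{thm:LOX} and Lemma~\ref{lem:potential}, every attainable $g$ has an optimum $g$-base that is relevant.
\end{proof}

\section{Algorithms for GCOMB}\label{sec:alg}

Both algorithms first compute $A$ and $Z$ by Theorem~\ref{thm:kernel}. They contract $A\setminus Z$, delete $E\setminus(A\cup Z)$, and replace $g$ by $g-\ell(A\setminus Z)$. The new instance is feasible exactly when the old one is. An optimum solution of it, together with $A\setminus Z$, is an optimum solution of the old one. The cost of this step is $\tilde O(n+2^m)$, because either $m\le 2\log_2 n$ or $n<2^{m/2}$.

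For the rest of the section we work in the new instance. Thus $n\le 2m^3$, and an evaluation takes $m^{O(1)}$ time and queries. Let $A$ denote the optimum base of this instance, and put
\begin{align*}
\Lambda&=\Bigl\{x\in\Z^G:\ \sum_h x_h=r,\ \ \sum_h x_h h=g\Bigr\},\\
L_0&=\{x\in\Lambda:\ \|x-a(A)\|_1\le 2m\}.
\end{align*}
A base is a $g$-base if and only if its signature is in $\Lambda$. If a $g$-base exists, then Theorem~\ref{thm:LOX} gives an optimum $g$-base with signature in $L_0$.

\subsection{Enumerating signatures}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The number of $u\in\Z^m$ with $\|u\|_1\le 2m$ is at most
\begin{equation}\label{eq:count}
(5/3)^{2m}\sum_{u\in\Z^m}(3/5)^{\|u\|_1}=(25/9)^m\,4^m<2^{3.5m}.
\end{equation}
These vectors can be listed coordinate by coordinate, in $m^{O(1)}$ time each. So we can list $L_0$, evaluate each of its points, and return the lightest base found, all in $2^{3.5m}m^{O(1)}$ time.
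\end{proof}

\subsection{Discarding halfspaces}

Evaluating $x$ gives information about all signatures in a halfspace through $x$. We want to choose $x$ so that every such halfspace contains many candidates. That such a point exists is the integer centerpoint bound in \cite{BO}. We give up a factor of $m$ in order to find one in time polynomial in the number of candidates.

\begin{lemma}\label{lem:center}
Let $L\subseteq L_0$ be a nonempty intersection of $\Lambda$ with a convex set. Without queries, and in time polynomial in $|L|$ and $m$, one can find $x\in L$ such that
\[
\bigl|\{y\in L: p\cdot y\le p\cdot x\}\bigr|\ \ge\ \frac{|L|}{m\,2^{m-1}}\qquad\text{for every }p\in\R^G .
\]
\end{lemma}

\begin{proof}
For each $x\in L$, do the following. Start with $L'=L$. While $x\in\conv(L')$, find at most $m$ points of $L'$ whose convex hull contains $x$, and remove them from $L'$. Such points exist by Carath\'eodory's theorem, since $L$ lies in a hyperplane of $\R^m$. They are found as a basic solution of a linear program with $|L'|$ variables and small integer coefficients. Let $\tau(x)$ be the number of sets removed, and return a point maximizing $\tau$.

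Each removed set contains a point $y$ with $p\cdot y\le p\cdot x$, and the removed sets are disjoint. It remains to show that $\max_x\tau(x)\ge |L|/(m2^{m-1})$.

The set $\Lambda$ is a translate of a finite-index subgroup of $\{u\in\Z^G:\sum_h u_h=0\}$. Hence an affine bijection from its hyperplane to $\R^{m-1}$ maps $\Lambda$ onto $\Z^{m-1}$. Call $L'\subseteq L$ \emph{large} if $|L\setminus L'|<|L|/2^{m-1}$. Any $2^{m-1}$ or fewer large sets share a point of $L$. By Theorem~\ref{thm:Doignon}, some $x^*\in\Lambda$ lies in the convex hull of every large set. In particular $x^*\in\Lambda\cap\conv(L)=L$. The process for $x^*$ cannot stop while $L'$ is large, so $m\,\tau(x^*)\ge|L|/2^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Start with $L=L_0$, and repeat the following round until $L$ is empty.
\begin{enumerate}
\item Choose $x\in L$ by Lemma~\ref{lem:center}.
\item Evaluate $x$, obtaining a potential $p$. In outcome (a), store the base $Y$.
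\item Replace $L$ by $\{y\in L: p\cdot y>p\cdot x\}$.
\end{enumerate}
Return the lightest stored base. If none was stored, report that no $g$-base exists. The set $L$ is always the intersection of $\Lambda$ with an $\ell_1$-ball and open halfspaces, so Lemma~\ref{lem:center} applies.

Every stored base is a $g$-base. Suppose a $g$-base exists, and let $B$ be an optimum one with $a(B)\in L_0$. In the round that removes $a(B)$, we have $p\cdot a(B)\le p\cdot x$. This excludes outcome (b), so a $w_p$-optimum base $Y$ with signature $x$ is stored. Then
\[
w(Y)=w_p(Y)-p\cdot x\le w_p(B)-p\cdot a(B)=w(B),
\]
and the output is an optimum $g$-base.

Each round multiplies $|L|$ by at most $1-1/(m2^{m-1})$. By \eqref{eq:count}, the number of rounds is at most $m2^{m-1}\ln|L_0|+1=O(m^22^m)$. A round makes $m^{O(1)}$ queries and takes $2^{O(m)}$ time. Adding the cost of the kernel gives the stated bounds.
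\end{proof}

Running the algorithm once for each target costs only a factor of $m$. Thus $\tilde O(n+2^m)$ queries give an optimum $g$-base for every attainable $g$. They therefore also give an optimum base whose label avoids any prescribed subset of $G$, the variant considered in \cite{HIMOS,LOX}.

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $M_0,M_1,\dots,M_N$ are matroids on the same labeled ground set, and that only $M_0$ has no $g$-base. Suppose also that for each query, at most $s$ of the matroids answer differently from $M_0$. Consider an algorithm that makes at most $q$ queries. For fixed random choices, its run on $M_0$ coincides with its run on all but at most $qs$ of the others. So for some $t\ge1$, the runs on $M_0$ and $M_t$ differ with probability at most $qs/N$. Correctness forces this probability to be at least $1/3$, and hence $q\ge N/(3s)$. We apply this to two families.

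\emph{The exponential term.} Following the construction in \cite{DKS}, take the ground set $G$, label each element by itself, and let $k=\lfloor m/2\rfloor$. Choose $g$ so that the family $\mathcal H$ of $k$-subsets with sum $g$ satisfies
\[
|\mathcal H|\ge\frac1m\binom mk=\Omega(2^m/m^{3/2}).
\]
A set of $k-1$ elements has at least two extensions to a $k$-set, and at most one of them is in $\mathcal H$. It follows that for every $\mathcal H'\subseteq\mathcal H$, the $k$-sets outside $\mathcal H'$ are the bases of a matroid in which all smaller sets are independent. To check the exchange axiom, take two such sets $B,B'$ and $e\in B\setminus B'$. If $B'\setminus B=\{f\}$, then $B-e+f=B'$. Otherwise there are at least two sets $B-e+f$ with $f\in B'\setminus B$, and at most one is in $\mathcal H$.

Let $M_0$ correspond to $\mathcal H'=\mathcal H$. Obtain the other matroids by omitting one member of $\mathcal H$ from $\mathcal H'$. Add $n-m$ coloops of label $0$ to all of them. This gives $N=|\mathcal H|$ and $s=1$.

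\emph{The linear term.} Fix $h\ne0$ and let the target be $g=2h$. Label $e_0$ by $0$ and $e_1,\dots,e_{n-1}$ by $h$. Let $M_0$ be the rank $2$ matroid with parallel classes $\{e_0\}$ and $\{e_1,\dots,e_{n-1}\}$. All its bases have label $h\ne g$. Obtain $M_t$ by moving $e_t$ into the class of $e_0$. As $n\ge3$, $M_t$ has a $g$-base. It differs from $M_0$ only on two-element sets containing $e_t$. This gives $N=n-1$ and $s=2$.

The larger of the two bounds is $\Omega(n+2^m/m^{3/2})$.
\end{proof}

\end{document}
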